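\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Lp}[1]{\mathrm{L}^{#1}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title[The martingale transform with two filtrations]{A short proof of the estimates for the martingale transform with two filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{c} and \v{S}kreb proved $\mathrm{L}^p$ estimates for a bilinear transform whose arguments are martingales in different coordinates of a product probability space. We give a short proof of their theorem, with no control process and no stopping times. The main observation is that the Gram matrices of a function of two variables can be glued, by predictable reflections, into a single martingale, to which Burkholder's square function inequality applies. The proof also shows that the uniform growth condition on the filtrations can be dropped from the theorem.
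\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Estimates for arbitrary filtrations}
For real-valued processes $U=(U_k)_{k\geq0}$ and $V=(V_k)_{k\geq0}$ put $dV_k:=V_k-V_{k-1}$ and
$$ (U\cdot V)_n:=\sum_{k=1}^{n}U_{k-1}\,dV_k,\qquad [U,V]_n:=\sum_{k=1}^{n}dU_k\,dV_k . $$
Burkholder's theory of martingale transforms \cite{Burk1} deals with $U\cdot V$ when $V$ is a martingale and $U$ is adapted to its filtration. Kova\v{c} and \v{S}kreb \cite{KS} studied the following situation, in which the two processes follow different filtrations.

Let $(\Omega_1,\mathcal{A},\mathbb{P}_1)$ and $(\Omega_2,\mathcal{B},\mathbb{P}_2)$ be probability spaces with filtrations $(\mathcal{A}_k)_{k\geq0}$ and $(\mathcal{B}_k)_{k\geq0}$. We work on their product, which carries the $\sigma$-algebras
$$ \mathcal{F}_k:=\mathcal{A}_k\otimes\mathcal{B},\qquad
\mathcal{G}_k:=\mathcal{A}\otimes\mathcal{B}_k,\qquad
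\mathcal{H}_{j,k}:=\mathcal{A}_j\otimes\mathcal{B}_k . $$
Throughout the paper $(X_k)$ is an $(\mathcal{F}_k)$-martingale, $(Y_k)$ is a $(\mathcal{G}_k)$-martingale, and $(K_k)$ is adapted to $(\mathcal{F}_k\cap\mathcal{G}_k)$. All three are real-valued.

\begin{theorem}\label{thmmain}
The following estimates hold for every $n$ and for all filtrations and processes as above.
\begin{itemize}
\item[(a)] With an absolute constant $C$,
\begin{align}
\|(KX\cdot Y)_n\|_{\Lp{4/3}} &\leq C\,\|X_n\|_{\Lp4}\|(K\cdot Y)_n\|_{\Lp2}, \label{eqa1}\\
\|(K\cdot XY)_n\|_{\Lp{4/3}} &\leq C\,\big(\|X_n\|_{\Lp4}\|(K\cdot Y)_n\|_{\Lp2}+\|Y_n\|_{\Lp4}\|(K\cdot X)_n\|_{\Lp2}\big). \label{eqa2}
\end{align}
\item[(b)] If $1/r=1/p+1/q$ and $1<r<2\leq p,q<\infty$, then, with a constant depending only on $p$ and $q$,
\begin{equation}\label{eqb}
\|(KX\cdot Y)_n\|_{\Lp r}\leq C_{p,q}\,\big(\max_{0\leq k\leq n-1}\|K_k\|_{\Lp\infty}\big)\,\|X_n\|_{\Lp p}\|Y_n\|_{\Lp q}.
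\end{equation}
\end{itemize}
\end{theorem}

This contains \cite[Theorem~1]{KS}. Part (a) is the same as there. Part (b) is proved there for $p,q>2$, with an extra factor $A^{3/2}$ on the right, under the uniform growth condition
\begin{equation}\label{eqgrowth}
\big\|\E(U|\mathcal{F}_{k+1}\cap\mathcal{G}_{k+1})\big\|_{\Lp\infty}\leq A\,\big\|\E(U|\mathcal{F}_k\cap\mathcal{G}_k)\big\|_{\Lp\infty}
\quad\text{for all } U\geq0,\ k\geq0,
\end{equation}
in which necessarily $A\geq1$. Kova\v{c} and \v{S}kreb left open whether Condition \eqref{eqgrowth} is needed. Theorem~\ref{thmmain} shows that it is not.

We quote only two facts from martingale theory, both concerning a single filtration. Let $1<t<\infty$. The first is Burkholder's square function inequality \cite{Burk1}, \cite{Burk2}: every martingale $(M_i)_{i=0}^{N}$ with values in a Euclidean space satisfies
\begin{equation}\label{eqsquare}
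\Big\|\Big(\sum_{i=1}^{N}|M_i-M_{i-1}|^2\Big)^{1/2}\Big\|_{\Lp t}\leq B_t\,\|M_N\|_{\Lp t},
\end{equation}
where $B_t$ depends only on $t$, and $B_2=1$ by orthogonality. Section~\ref{secremarks} recalls how this follows from the scalar case. The second is the bound
\begin{equation}\label{eqtransform}
\|(U\cdot M)_N\|_{\Lp t}\leq C_t\,\big(\max_{0\leq i<N}\|U_i\|_{\Lp\infty}\big)\,\|M_N\|_{\Lp t}
\end{equation}
for a real martingale $M$ and an adapted process $U$ \cite{Burk1}. It serves only to remove $K$ from \eqref{eqb}.

\subsection{Relation to earlier proofs}
For dyadic filtrations $X\cdot Y$ is the twisted paraproduct, which was bounded by Kova\v{c} \cite{Kov}. His proof and the one in \cite{KS} have two stages. The first alternates telescoping identities with the Cauchy--Schwarz inequality; in \cite{KS} this is encoded in a control process, or Bellman function. It gives the exponents $(p,q)=(4,2)$ and a localized estimate. The second stage reaches the exponents in (b). It uses three families of stopping times, applies the localized estimate between them, and sums a triple series with the help of maximal inequalities. Condition \eqref{eqgrowth} controls the overshoot at these stopping times.

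Kova\v{c} and Stip\v{c}i\'{c} \cite{KSt} noted that one can pass to finite filtrations, where the dyadic argument for $(4,2)$ can be reused. By summation by parts, interpolation, and Gundy's decomposition they then bounded $X\cdot Y$ for arbitrary filtrations when $p,q\in[4/3,4]$ and $1\leq r\leq4/3$. For $4/3<r<2$ we know of no earlier proof of \eqref{eqb} without Condition \eqref{eqgrowth}.

Our proof does away with the second stage. The new ingredient is Lemma~\ref{lemgram}\,(c), a square function estimate for Gram matrices that holds for every $p>2$. Given this lemma, one telescoping sum and H\"{o}lder's inequality yield all pairs $(p,2)$ at once, and every other pair in (b) lies between such a pair and its mirror image.

The remaining ingredients are borrowed. The telescoping sum is a matrix form of the identity in \cite[Section~3]{Kov}, and the same paper points out that the box norm is a Schatten $4$-norm. The removal of $K$ follows \cite{KS}. The ideas of passing to finite spaces and of interpolating between mirror images are taken from \cite{KSt}. Energies built from Gram matrices also occur in recent work on the triangular Hilbert transform; see \cite{LLWW} and its references, and \cite{OAI} for the dyadic model. Finally, our gluing is in the spirit of Kallenberg and Sztencel \cite{KalSzt}, who replace a vector-valued martingale by another one with the same length and the same quadratic variation. No result of these papers is assumed below.

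\section{Construction of the Gram martingale}
\label{secgram}

We first reduce Theorem~\ref{thmmain} to the single estimate
\begin{equation}\label{eqcore}
\|(X\cdot Y)_n\|_{\Lp r}\leq C_{p,q}\,\|X_n\|_{\Lp p}\|Y_n\|_{\Lp q},\qquad
\tfrac1r=\tfrac1p+\tfrac1q,\quad 1<r<2\leq p,q<\infty,
\end{equation}
on finite probability spaces. In each inequality we may assume that $n\geq1$ and that the norms on the right are finite.

Then $V:=K\cdot Y$ is a $(\mathcal{G}_k)$-martingale up to time $n$, even if $K$ is unbounded. Indeed, if $V_k$ is integrable, then $\E(V_k|\mathcal{G}_{k-1})=V_{k-1}$ on each of the $\mathcal{G}_{k-1}$-measurable sets $\{\max_{i<k}|K_i|\leq m\}$, hence a.s., and we can descend from $k=n$. The same goes for $K\cdot X$ in \eqref{eqa2}. Since $KX\cdot Y=X\cdot(K\cdot Y)$, Estimate \eqref{eqcore} implies \eqref{eqa1} and, together with \eqref{eqtransform}, also \eqref{eqb}. Next, expanding $d(XY)_k$ gives
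\begin{equation}\label{eqparts}
K\cdot XY=KX\cdot Y+KY\cdot X+[K\cdot X,Y],
\end{equation}
while the Cauchy--Schwarz and H\"{o}lder inequalities and \eqref{eqsquare} give
\begin{equation}\label{eqbracket}
\|[X,Y]_n\|_{\Lp r}\leq\big\|[X,X]_n^{1/2}\big\|_{\Lp p}\big\|[Y,Y]_n^{1/2}\big\|_{\Lp q}\leq B_pB_q\,\|X_n\|_{\Lp p}\|Y_n\|_{\Lp q}.
\end{equation}
Thus \eqref{eqa2} follows from \eqref{eqa1}, from \eqref{eqa1} with the coordinates interchanged, and from \eqref{eqbracket} for $K\cdot X$ and $Y$ with $(p,q)=(2,4)$.

To pass to finite spaces in \eqref{eqcore}, fix $\varepsilon>0$. For each $k\leq n$ approximate $X_k$ within $\varepsilon$ in $\Lp p$ by a finite linear combination of indicators of rectangles with sides in $\mathcal{A}_k$ and $\mathcal{B}$. Do the same for $Y_k$ in $\Lp q$, with sides in $\mathcal{A}$ and $\mathcal{B}_k$. All these sides generate finite $\sigma$-algebras $\mathcal{A}'$ and $\mathcal{B}'$, which we filter by $\mathcal{A}'_k:=\mathcal{A}_k\cap\mathcal{A}'$ and $\mathcal{B}'_k:=\mathcal{B}_k\cap\mathcal{B}'$. The martingale
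$$ X'_k:=\E(X_n|\mathcal{A}'_k\otimes\mathcal{B}')=\E(X_k|\mathcal{A}'_k\otimes\mathcal{B}') $$
satisfies $\|X'_k-X_k\|_{\Lp p}\leq2\varepsilon$, because this conditional expectation fixes the approximant of $X_k$. Define $Y'_k$ symmetrically. By H\"{o}lder's inequality, \eqref{eqcore} for $X',Y'$ gives \eqref{eqcore} for $X,Y$ as $\varepsilon\to0$.

Regarding the non-null atoms as points, we assume in the rest of the proof that $\Omega_1$ and $\Omega_2$ are finite sets whose points have positive probability. We also write $X$ and $Y$ for the terminal values $X_n$ and $Y_n$. The case $q=2$ of \eqref{eqcore} is dual to the following statement.

\begin{proposition}\label{propdual}
Let $2<p,s<\infty$ and $1/p+1/s=1/2$. For a real function $Z$ on $\Omega_1\times\Omega_2$ put
$D_k:=\E(X_{k-1}Z|\mathcal{G}_k)-\E(X_{k-1}Z|\mathcal{G}_{k-1})$. Then
$$ \sum_{k=1}^{n}\E D_k^2\leq\big(1+B_{p/2}B_{s/2}\big)\,\|X\|_{\Lp p}^2\|Z\|_{\Lp s}^2 . $$
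\end{proposition}

The proof treats functions on $\Omega_1\times\Omega_2$ as matrices. For real matrices $P,Q$ of the same size let $\langle P,Q\rangle:=\operatorname{tr}(P^\T Q)$ and $|P|:=\langle P,P\rangle^{1/2}$. Cyclicity of the trace and the Cauchy--Schwarz inequality give
\begin{equation}\label{eqtrace}
|PQ^\T|^2=\langle P^\T P,Q^\T Q\rangle,\qquad |PQ^\T|\leq|P|\,|Q| .
\end{equation}
In particular, \emph{the two Gram matrices $PP^\T$ and $P^\T P$ have the same length}.

At a sample point $(\omega_1,\omega_2)$ consider the probability vectors
$$ \mu_j(x):=\mathbb{P}_1(\{x\}|\mathcal{A}_j)(\omega_1),\qquad \nu_k(y):=\mathbb{P}_2(\{y\}|\mathcal{B}_k)(\omega_2). $$
To a real function $F$ on $\Omega_1\times\Omega_2$ we attach the $\mathcal{H}_{j,k}$-measurable random matrices
$$ \mathbf{F}_{j,k}:=\Big[\sqrt{\mu_j(x)}\,F(x,y)\sqrt{\nu_k(y)}\,\Big]_{x\in\Omega_1,\,y\in\Omega_2}, $$
always denoted by the corresponding bold letter, and we set
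$$ \Delta_kF:=\mathbf{F}_{k,k}^\T\mathbf{F}_{k,k}-\mathbf{F}_{k-1,k}^\T\mathbf{F}_{k-1,k},\qquad
S(F):=\Big(\sum_{k=1}^{n}|\Delta_kF|^2\Big)^{1/2}. $$

\begin{lemma}\label{lemgram}
Let $F$ and $G$ be real functions on $\Omega_1\times\Omega_2$.
\begin{itemize}
\item[(a)] We have $|\mathbf{F}_{j,k}|^2=\E(F^2|\mathcal{H}_{j,k})$.
\item[(b)] With respect to $(\mathcal{H}_{j,k})$, the matrices $\mathbf{F}_{j,k}\mathbf{G}_{j,k}^\T$ form a martingale in $k$ for each fixed $j$, and the matrices $\mathbf{F}_{j,k}^\T\mathbf{G}_{j,k}$ form a martingale in $j$ for each fixed $k$.
\item[(c)] If $2<p<\infty$, then $\|S(F)\|_{\Lp{p/2}}\leq B_{p/2}\|F\|_{\Lp p}^2$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemgram}]
(a) Both sides equal $\sum_{x,y}\mu_j(x)\nu_k(y)F(x,y)^2$.

(b) The $(x,x')$ entry of $\mathbf{F}_{j,k}\mathbf{G}_{j,k}^\T$ is
\begin{equation}\label{eqentry}
\sqrt{\mu_j(x)\mu_j(x')}\ \sum_{y}F(x,y)G(x',y)\,\nu_k(y).
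\end{equation}
The square root is an $\mathcal{A}_j$-measurable function of $\omega_1$, and the sum is a $(\mathcal{B}_k)$-martingale in $\omega_2$. The second claim is symmetric.

(c) Refine one coordinate at a time, that is, let $(\mathcal{E}_i)_{i=0}^{2n}$ be the filtration
$$ \mathcal{H}_{0,0}\subseteq\mathcal{H}_{0,1}\subseteq\mathcal{H}_{1,1}\subseteq\mathcal{H}_{1,2}\subseteq\dots\subseteq\mathcal{H}_{n-1,n}\subseteq\mathcal{H}_{n,n}. $$
In each step we follow the Gram matrix that is a martingale in that step. Its values before and after step $i$ are $U_i$ and $V_i$, where for $1\leq k\leq n$
\begin{align*}
U_{2k-1}&:=\mathbf{F}_{k-1,k-1}\mathbf{F}_{k-1,k-1}^\T, & V_{2k-1}&:=\mathbf{F}_{k-1,k}\mathbf{F}_{k-1,k}^\T,\\
U_{2k}&:=\mathbf{F}_{k-1,k}^\T\mathbf{F}_{k-1,k}, & V_{2k}&:=\mathbf{F}_{k,k}^\T\mathbf{F}_{k,k}.
\end{align*}
After padding with zeros, all these matrices lie in one Euclidean space $H$. Each $V_i$ is $\mathcal{E}_i$-measurable, and (b) and \eqref{eqtrace} give
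$$ \E(V_i|\mathcal{E}_{i-1})=U_i\quad(1\leq i\leq2n),\qquad |V_i|=|U_{i+1}|\quad(1\leq i<2n). $$

We glue these steps together, starting from $M_0:=U_1$. Suppose that $M_{i-1}$ is $\mathcal{E}_{i-1}$-measurable and $|M_{i-1}|=|U_i|$. Let $R_i$ be the reflection of $H$ in the hyperplane orthogonal to $U_i-M_{i-1}$, or the identity if this vector vanishes. It is an $\mathcal{E}_{i-1}$-measurable linear isometry with $R_iU_i=M_{i-1}$. Put $M_i:=R_iV_i$. Then $M_i$ is $\mathcal{E}_i$-measurable and $|M_i|=|V_i|$, so the construction continues up to $i=2n$. Since
$$ M_i-M_{i-1}=R_i(V_i-U_i), $$
the process $(M_i)$ is a martingale, and $|M_{2k}-M_{2k-1}|=|\Delta_kF|$. Hence its square function dominates $S(F)$. Moreover, $|M_{2n}|=|V_{2n}|\leq\E(F^2|\mathcal{H}_{n,n})$ by \eqref{eqtrace} and (a). Now apply \eqref{eqsquare} with $t=p/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propdual}]
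Put $W_{j,k}:=\mathbf{Z}_{j,k}\mathbf{X}_{j,k}^\T$ and $w_{j,k}:=\E|W_{j,k}|^2$, and let $e_j$ be the unit vector $\big(\sqrt{\mu_j(x)}\big)_{x\in\Omega_1}$. If $\mu_j(x)\neq0$, then $x$ and $\omega_1$ lie in the same atom of $\mathcal{A}_j$, so that $\sum_{x'}\mu_j(x')X(x',y)=X_j(x,y)$. Therefore \eqref{eqentry} gives
$$ (W_{j,k}\,e_j)(x)=\sqrt{\mu_j(x)}\ \E(X_jZ|\mathcal{G}_k)(x,\omega_2), $$
and consequently
$$ \E(D_k^2|\mathcal{F}_{k-1})=\sum_x\mu_{k-1}(x)D_k(x,\omega_2)^2=\big|(W_{k-1,k}-W_{k-1,k-1})\,e_{k-1}\big|^2 . $$
Since $W_{j,k}$ is a martingale in $k$, taking expectations yields
\begin{equation}\label{eqvertical}
\E D_k^2\leq\E|W_{k-1,k}-W_{k-1,k-1}|^2=w_{k-1,k}-w_{k-1,k-1}.
\end{equation}
On the other hand, $|W_{j,k}|^2=\langle\mathbf{X}_{j,k}^\T\mathbf{X}_{j,k},\mathbf{Z}_{j,k}^\T\mathbf{Z}_{j,k}\rangle$ by \eqref{eqtrace}. This is an inner product of two martingales in $j$, so
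\begin{equation}\label{eqhorizontal}
\E\langle\Delta_kX,\Delta_kZ\rangle=w_{k,k}-w_{k-1,k}.
\end{equation}
Adding \eqref{eqvertical} and \eqref{eqhorizontal} and summing over $k$, we arrive at
$$ \sum_{k=1}^{n}\E D_k^2\leq w_{n,n}-w_{0,0}-\E\sum_{k=1}^{n}\langle\Delta_kX,\Delta_kZ\rangle
\leq\E\big(|\mathbf{X}_{n,n}|^2|\mathbf{Z}_{n,n}|^2\big)+\E\big(S(X)S(Z)\big). $$
Apply H\"{o}lder's inequality with the conjugate exponents $p/2$ and $s/2$ to both terms. Parts (a) and (c) of Lemma~\ref{lemgram} then finish the proof.
\end{proof}

\section{Proof of Theorem 1}

It remains to prove \eqref{eqcore} on finite spaces. Let $s:=r/(r-1)$.

If $q=2$, then $1/p+1/s=1/2$. Since $dY_k$ is a $(\mathcal{G}_k)$-martingale difference,
$$ \big|\E\big((X\cdot Y)_nZ\big)\big|=\Big|\sum_{k=1}^{n}\E(D_k\,dY_k)\Big|\leq\|Y\|_{\Lp2}\Big(\sum_{k=1}^{n}\E D_k^2\Big)^{1/2}, $$
and \eqref{eqcore} follows from Proposition~\ref{propdual} by duality.

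If $p=2$, we use \eqref{eqparts} with $K=1$:
$$ (X\cdot Y)_n=X_nY_n-X_0Y_0-[X,Y]_n-(Y\cdot X)_n . $$
The two products are bounded by H\"{o}lder's inequality, the bracket by \eqref{eqbracket}, and the last term by the previous case with the coordinates interchanged.

If $p,q>2$, define $u\in(2,\infty)$ by $1/u=1/r-1/2$, so that $1/u<1/p<1/2$. We have shown that the bilinear map
$$ \Pi(F,G):=\sum_{k=1}^{n}\E(F|\mathcal{F}_{k-1})\big(\E(G|\mathcal{G}_k)-\E(G|\mathcal{G}_{k-1})\big) $$
takes both $\Lp u\times\Lp2$ and $\Lp2\times\Lp u$ to $\Lp r$, with bounds depending only on $r$. By splitting into real and imaginary parts, the same is true for complex functions. We conclude with the usual Riesz--Thorin argument. Normalize $\|X\|_{\Lp p}=\|Y\|_{\Lp q}=\|Z\|_{\Lp s}=1$ and consider
$$ \Phi(z):=\E\Big(\Pi\big(|X|^{pz}\operatorname{sgn}X,\ |Y|^{q(1/r-z)}\operatorname{sgn}Y\big)\,Z\Big), $$
where powers of $0$ are read as $0$. This is a finite sum of exponentials, bounded on the strip $1/u\leq\operatorname{Re}z\leq1/2$. On the two boundary lines the bounds for $\Pi$ give $|\Phi|\leq C_r$. By the three lines lemma $|\E((X\cdot Y)_nZ)|=|\Phi(1/p)|\leq C_r$. This proves \eqref{eqcore}, and with it Theorem~\ref{thmmain}.\qed

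\section{Additional remarks}
\label{secremarks}

Using \eqref{eqsquare} for vector-valued martingales asks for nothing beyond the scalar inequality of \cite{Burk1}, which \cite{KS} uses as well. Here is the standard argument. Let $b_t$ be the scalar constant, let $g$ be an independent standard Gaussian vector in the Euclidean space, and let $c_t$ be the $\Lp t$ norm of a standard normal variable. Then $\E_g|\langle v,g\rangle|^t=c_t^t|v|^t$ for each vector $v$. Minkowski's inequality, the scalar inequality for $\langle M_i,g\rangle$, and Jensen's inequality give
\begin{align*}
c_1\Big\|\Big(\sum_i|M_i-M_{i-1}|^2\Big)^{1/2}\Big\|_{\Lp t}
&\leq\E_g\Big\|\Big(\sum_i\langle M_i-M_{i-1},g\rangle^2\Big)^{1/2}\Big\|_{\Lp t}\\
&\leq b_t\,\E_g\|\langle M_N,g\rangle\|_{\Lp t}\leq b_tc_t\|M_N\|_{\Lp t}.
\end{align*}
For Estimate \eqref{eqa1} only $t=2$ is needed, so its proof rests on orthogonality alone and gives the constant $\sqrt2$.

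\smallskip
The quantities $\gamma_k(F,G)$ from which the control process of \cite{KS} is assembled are, in our notation, $|\mathbf{F}_{k,k}\mathbf{G}_{k,k}^\T|^2$. In particular, $\gamma_k(F,F)=|M_{2k}|^2$ for the martingale constructed in Lemma~\ref{lemgram}. Telescoping $\gamma_k(F,F)$ therefore amounts to the $\Lp2$ theory of $M$, which corresponds to $F\in\Lp4$. Once $M$ itself is available, so is its $\Lp t$ theory for every $1<t<\infty$, and that theory places no restriction on the jumps. This is why the stopping times and Condition \eqref{eqgrowth} disappear together.

\end{document}
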